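\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,geometry,babel}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Random-walk Metropolis for steep potentials: a one-sided proof]{A one-sided proof of the robustness of random-walk Metropolis for steep potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power has shown that the acceptance rate of random-walk Metropolis is bounded below, uniformly in the state, when the Hessian of the potential is controlled by its gradient. His proof combines a comparison theorem for differential equations, a weighted Taylor estimate, and a pairing of each proposal with its antipode. We obtain the same bound, with the same hypotheses and constants, by integrating the gradient along a single downhill segment. The argument is half a page of one-variable calculus and needs no auxiliary lemmas. We also show, without any differential equation, that for a concave curvature-force profile $G$ the single condition $d\sigma^{2}G(1/\sigma)\leq1/10$ on the proposal scale gives an acceptance rate of at least $1/5$.
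\end{abstract}

\maketitle

\section{Introduction}

The random-walk Metropolis (RWM) algorithm samples from a density proportional to $\exp(-U)$ on $\mathbf{R}^{d}$ using only evaluations of the potential $U$. At a state $x$ it draws a standard Gaussian vector $Z$, and it moves to $x+\sigma Z$ with probability
\[
\min\left\{1,\exp\left(U(x)-U(x+\sigma Z)\right)\right\}.
\]
If the mean of this probability has a positive lower bound which does not depend on $x$, then isoperimetric information about the target yields bounds on the spectral gap and the mixing time \citep{andrieu2024explicit}. Lower bounds of this kind are given in Lemma 39 of that paper, and by \citet{liu2026} for certain non-smooth targets. Both rely on a linearization error for $U$ which is bounded independently of the state, and so neither covers $U(x)=\|x\|^{p}$ with $p>2$.

\citet{power2026} reached such steep potentials by adopting a condition from optimization \citep{zhang2020,li2023}, namely
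\[
\|\nabla^{2}U(x)\|_{\mathrm{op}}\leq G\left(\|\nabla U(x)\|\right).
\]
His main result, Proposition 8, is an explicit uniform acceptance bound under this condition. It rests on four lemmas. The first differentiates $\|\nabla U\|$ along a line and appeals to a comparison theorem for the equation $\dot{\gamma}=G(\gamma)$, whose solutions need not be unique. The second inserts the outcome into the second-order Taylor formula. The last two, which he presents as the heart of the argument, bound the smaller of the energy increments at $x\pm\sigma z$ and convert this into an acceptance bound by symmetrization. We know of no other proof.

The aim of this note is to prove the same result directly, by means of two observations. First, proposals need not be paired. It is enough to look at one spherical cap, pointing along $-\nabla U(x)$, on which the energy increment itself is bounded. Secondly, the constant in the result is a supremum over all initial values of the scalar equation, so it costs nothing to start that equation strictly above $\|\nabla U(x)\|$. Monotonicity of $G$ prevents the initial gap from closing, which removes the need for a comparison theorem. The inequality which shows this also bounds the energy increment, after one integration.

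Several ingredients come from earlier work. The constant $K$ below is Power's, as is the idea of absorbing the linearization error into the downhill linear term, and the Gaussian event at the end of our proof is one half of his. Regions of downhill proposals, in the form of cones, appear in the qualitative theory of \citet{jarner2000}. Arguing at a first point of contact is a classical technique for integral inequalities \citep{lakshmikantham1969}. For positive, locally Lipschitz $G$, \citet{tyurin2025} bounded the increment of the gradient by that of the scalar flow and integrated the result, using Gr\"onwall's lemma; see also Lemmas A.3 and A.4 of \citet{li2023}. We invoke none of these results.

Section~\ref{sec:prelim} contains the definitions and the complete proof. Section~\ref{sec:examples} shortens the passage to concrete proposal scales, replacing the separate flow calculations of \citet{power2026} by one evaluation of $G$.

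\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\mathrm{op}}$ for the operator norm, and $e_{1}$ for the first coordinate vector. The vector $Z=(Z_{1},\dots,Z_{d})$ has independent standard Gaussian coordinates, each with distribution function $\Phi$. Put $p_{k}(c):=\mathbf{P}(\chi_{k}^{2}\leq ck)$ for $k\geq1$, and $p_{0}(c):=1$. The potential $U\colon\mathbf{R}^{d}\to\mathbf{R}$ is always of class $C^{2}$.

\subsection{Random-walk Metropolis}

At proposal scale $\sigma>0$, the energy increment, the acceptance rate at $x$, and the worst-case acceptance rate are
\[
\Delta_{\sigma}(x,z):=U(x+\sigma z)-U(x),\qquad
\alpha_{\sigma}(x):=\mathbf{E}\min\left\{1,e^{-\Delta_{\sigma}(x,Z)}\right\},\qquad
\underline{\alpha}_{\sigma}:=\inf_{x}\alpha_{\sigma}(x).
\]

\subsection{Curvature-force profiles}

We use the terminology of \citet{power2026}.

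\begin{defn}
A \emph{curvature-force profile} is a continuous nondecreasing function $G\colon[0,\infty)\to[0,\infty)$. The potential $U$ is \emph{$G$-smooth} when $\|\nabla^{2}U\|_{\mathrm{op}}\leq G(\|\nabla U\|)$ throughout $\mathbf{R}^{d}$.
\end{defn}

\subsection{The scalar flow}

For $s\geq0$, let $\Gamma(\cdot,s)$ be the maximal solution of $\dot{\gamma}=G(\gamma)$ started from $s$. All that we need to know about it is that
\begin{equation}\label{eq:flow}
\Gamma(t,s)-s=\int_{0}^{t}G(\Gamma(u,s))\,\mathrm{d}u.
\end{equation}
For $r,\sigma>0$, set
\begin{equation}\label{eq:K}
\mathcal{K}_{r,\sigma}(G):=\sup_{s\geq0}\frac{1}{1+\sigma s}\int_{0}^{r}\left\{\Gamma(t,s)-s\right\}\mathrm{d}t,
\end{equation}
with the value $+\infty$ if some solution blows up by time $r$. This is exactly Power's constant. Indeed, by \eqref{eq:flow} the integral in \eqref{eq:K} equals $r^{2}\int_{0}^{1}(1-t)\,G(\Gamma(tr,s))\,\mathrm{d}t$, which is $r^{2}\,\overline{G}(r,s)/2$ in his notation.

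\subsection{A uniform acceptance bound}

The second assertion below is Proposition 8 of \citet{power2026}.

\begin{prop}\label{prop:main}
Let $U$ be $G$-smooth, let $r,\sigma>0$, and suppose that $K:=\mathcal{K}_{r,\sigma}(G)$ is finite. Then
\begin{equation}\label{eq:cap}
\underline{\alpha}_{\sigma}\geq e^{-K}\,\mathbf{P}\left(Z_{1}\geq K,\ \sigma\|Z\|\leq r\right).
\end{equation}
In particular, if $c>1$, $r=\sigma(cd)^{1/2}$ and $K<c^{1/2}$, then
\begin{equation}\label{eq:power}
\underline{\alpha}_{\sigma}\geq e^{-K}\,p_{d-1}(c)\left\{\Phi(c^{1/2})-\Phi(K)\right\}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$. As the law of $Z$ is orthogonally invariant, we may choose coordinates in which $\nabla U(x)=-ae_{1}$ with $a\geq0$. Take $z$ in the cap $\{z_{1}\geq K,\ \sigma\|z\|\leq r\}$, and put $v:=\sigma z/r$ and $g(t):=\nabla U(x+tv)$. Since $\|v\|\leq1$, we have $\|g'\|\leq G(\|g\|)$.

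Let $s>a$, and let $T$ be the largest time in $[0,r]$ such that $\|g\|\leq\Gamma(\cdot,s)$ on $[0,T]$. For $t\leq T$, monotonicity of $G$ and \eqref{eq:flow} give
\begin{equation}\label{eq:increment}
\|g(t)-g(0)\|\leq\int_{0}^{t}G(\Gamma(u,s))\,\mathrm{d}u=\Gamma(t,s)-s.
\end{equation}
Hence $\|g(T)\|\leq a+\Gamma(T,s)-s<\Gamma(T,s)$, and continuity forces $T=r$. By \eqref{eq:increment} and \eqref{eq:K},
\[
\Delta_{\sigma}(x,z)=\int_{0}^{r}\langle g(t),v\rangle\,\mathrm{d}t
\leq-\sigma az_{1}+\int_{0}^{r}\left\{\Gamma(t,s)-s\right\}\mathrm{d}t
\leq-\sigma aK+K(1+\sigma s).
\]
Letting $s\downarrow a$ gives $\Delta_{\sigma}(x,z)\leq K$. Every proposal in the cap is therefore accepted with probability at least $e^{-K}$, which proves \eqref{eq:cap}.

When $r=\sigma(cd)^{1/2}$, the event in \eqref{eq:cap} contains
\begin{equation}\label{eq:cylinder}
\left\{K\leq Z_{1}\leq c^{1/2}\right\}\cap\left\{Z_{2}^{2}+\dots+Z_{d}^{2}\leq c(d-1)\right\}.
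\end{equation}
These two events are independent, and \eqref{eq:power} follows.
\end{proof}

\begin{rem}
The proof does not require $G$ to be concave, positive or Lipschitz, and the cases $\nabla U(x)=0$ and $d=1$ need no separate treatment. The limit $s\downarrow a$ is taken only after $\Gamma$ has left the inequality. Thus neither the maximality of $\Gamma(\cdot,s)$ nor any regularity in $s$ is used, and any family of solutions of \eqref{eq:flow} would serve.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{General setup}

The flow is needed only to reproduce the exact constant $\mathcal{K}_{r,\sigma}(G)$. To choose a proposal scale, one can run the cap argument with the largest value of the Hessian norm on a ball, since this value bounds itself. Local estimates of this type are familiar in optimization, where they are usually derived from Gr\"onwall's lemma \citep{zhang2020,li2023}.

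\begin{prop}\label{prop:rule}
Let $U$ be $G$-smooth, with $G$ concave. If
\[
d\,\sigma^{2}\,G(1/\sigma)\leq1/10,
\]
then $\underline{\alpha}_{\sigma}\geq1/5$.
\end{prop}

\begin{proof}
Put $L:=G(1/\sigma)$. Then $G(s)\leq L(1+\sigma s)$ for all $s\geq0$. This follows from monotonicity when $\sigma s\leq1$, and from concavity and $G(0)\geq0$ when $\sigma s\geq1$.

Fix $x$, with $\nabla U(x)=-ae_{1}$ as before. Let $H$ be the maximum of $\|\nabla^{2}U\|_{\mathrm{op}}$ on the closed ball of radius $r:=2\sigma d^{1/2}$ about $x$. On this ball $\|\nabla U\|\leq a+rH$, so
\[
H\leq L(1+\sigma a)+\sigma rL\,H\leq L(1+\sigma a)+H/5.
\]
It follows that $r^{2}H/2\leq\frac{5}{2}\,d\sigma^{2}L\,(1+\sigma a)\leq(1+\sigma a)/4$. On the cap $\{z_{1}\geq1/4,\ \sigma\|z\|\leq r\}$ we therefore have
\[
\Delta_{\sigma}(x,z)\leq-\sigma az_{1}+r^{2}H/2\leq1/4.
\]
Now use the event \eqref{eq:cylinder} with $K=1/4$ and $c=4$. Markov's inequality gives $p_{d-1}(4)\geq3/4$, whence $\alpha_{\sigma}(x)\geq\frac{3}{4}\,e^{-1/4}\{\Phi(2)-\Phi(1/4)\}>0.22$.
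\end{proof}

The examples which follow, and the orders of their proposal scales, are due to \citet{power2026}. Each now reduces to a substitution, with explicit constants.

\subsection{Bounded, power-law and affine profiles}

For a constant profile $G=L$, Proposition~\ref{prop:rule} allows $\sigma\leq(10Ld)^{-1/2}$. For $G(s)=L_{0}+L_{\beta}s^{\beta}$ with $0<\beta\leq1$, we have $d\sigma^{2}G(1/\sigma)=L_{0}d\sigma^{2}+L_{\beta}d\sigma^{2-\beta}$. Hence $\underline{\alpha}_{\sigma}\geq1/5$ whenever
\[
\sigma\leq\min\left\{(20L_{0}d)^{-1/2},\ (20L_{\beta}d)^{-1/(2-\beta)}\right\}.
\]

\begin{example}
Let $U(x)=\|x\|^{p}/p$ with $p>2$. Its gradient has norm $\|x\|^{p-1}$ and its Hessian has norm $(p-1)\|x\|^{p-2}$, so we may take $G(s)=(p-1)s^{(p-2)/(p-1)}$. Proposition~\ref{prop:rule} applies for $\sigma\leq\{10(p-1)d\}^{-(p-1)/p}$. \citet{power2026} shows that this power of $d$ is the best possible.
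\end{example}

\begin{example}
Let $U(x)=\cosh\|x\|$. Its gradient has norm $\sinh\|x\|$ and its Hessian has norm $\cosh\|x\|$, so we may take $G(s)=1+s$. Proposition~\ref{prop:rule} applies for $\sigma\leq1/(11d)$.
\end{example}

\subsection{Nonconvex perturbations}

Let $U=V+W$, where $V$ is $G$-smooth with $G$ concave, and where $\|\nabla W\|\leq B_{0}$ and $\|\nabla^{2}W\|_{\mathrm{op}}\leq B_{1}$ everywhere. By the triangle inequality, $U$ has the concave profile $s\mapsto B_{1}+G(s+B_{0})$. It is therefore enough that $d\sigma^{2}\{B_{1}+G(B_{0}+1/\sigma)\}\leq1/10$.

\section{Discussion}

Uniform acceptance for steep potentials comes down to a deterministic fact: for each $x$, the sublevel set $\{U\leq U(x)+K\}$ contains a cap of the ball of radius $r$ about $x$, and only the orientation of that cap depends on $x$. The law of the increment enters solely through the mass of the cap. Consequently \eqref{eq:cap} holds unchanged for every spherically symmetric increment. For Gaussian increments and $r=\sigma(cd)^{1/2}$, it gives a positive bound whenever $K<(cd)^{1/2}$, whereas \eqref{eq:power} requires $K<c^{1/2}$.

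Our arguments measure curvature in the operator norm, as Power's does. They therefore share its conservatism for product targets, and they do not address his question about profiles for the nuclear norm of the Hessian.

\section*{Declaration of the use of generative AI}

This note, including its proofs, was prepared by an AI system.

\end{document}
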